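\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\ess}{\mathrm{ess}}

\begin{document}

\title{Tame Arrangements: Interlacing, Factorization, and Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to Terao's factorization theorem for tame hyperplane arrangements. If a tame, locally free arrangement is not free and its characteristic polynomial has real roots, then these roots strictly interlace, in pairs, the degrees of its lowest logarithmic $1$-forms. In rank at least four, integral roots must therefore have prescribed gaps and a spread that is quadratic in the rank. Outside this exceptional pattern, a tame arrangement is free if and only if its localizations of rank three are free and the characteristic polynomials of all its localizations split over $\mathbb Z$. For tame arrangements without exceptional localizations, this reduces Terao's conjecture to rank three. The two realizations being compared need not lie in a common family.
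\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e polynomial of a free arrangement is a product of linear factors determined by its exponents \cite{Terao}. This factorization is the basic combinatorial consequence of freeness, and its converse already fails in rank three. Terao's conjecture predicts that the intersection lattice nevertheless decides freeness \cite[Conjecture~4.138]{OT}. Tsujie has found a counterexample over $\mathbb F_{121}$ \cite{Tsujie}. Over $\mathbb C$ the conjecture is open. It has been verified for small line arrangements \cite{BK,twenty}, while its generalization to generic splitting types is false \cite{AAS}.

The Solomon--Terao complex gives a homological view of the problem. Its zeroth homology is a complete intersection exactly for free arrangements \cite[Theorem~1.10]{AMMN}. Cai, Chen, Zeng, and Zhang proved that it is acyclic exactly for tame arrangements \cite[Theorem~1.3]{CCZZ}. We ask what separates these two conditions. In rank at least four, and outside an explicit numerical pattern, the answer involves only the intersection lattice and the localizations of rank three.

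All arrangements are central and complex, and the terminology is collected in Section~\ref{sec:pre}. For an essential arrangement $\A$ of rank $\ell=n+1$, write
\begin{equation}\label{eq:roots}
 \pi_\A(t)=(1+t)\prod_{i=1}^n(1+e_it).
\end{equation}
We call $e_1,\dots,e_n$ the \emph{reduced roots} of $\A$, and list them in increasing order when they are real. Let $M_0(\A)$ be the dual of the module of derivations that annihilate the defining polynomial. Up to a shift and a free summand, this is the module of logarithmic $1$-forms. If $\A$ is free, then $M_0(\A)$ has a basis in degrees $-e_1,\dots,-e_n$. The first theorem describes how this fails otherwise.

\begin{theorem}\label{thm:main1}
Let $\A$ be an essential, tame, locally free arrangement of rank $n+1\ge3$ that is not free. Suppose that its reduced roots are real. Let $-a_n\le\dots\le-a_1$ be the $n$ smallest degrees, with multiplicity, in a minimal homogeneous generating set of $M_0(\A)$. Then
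\[
 a_1<e_1\le e_2<a_2\le a_3<e_3\le e_4<a_4\le\cdots,
\]
that is, $a_i<e_i$ for odd $i$ and $a_i>e_i$ for even $i$.
\end{theorem}

For $n=2$ these inequalities say nothing about the roots themselves. For $n\ge3$ they put an integer strictly between $e_2$ and $e_3$, between $e_4$ and $e_5$, and so on. Integral roots are constrained further.

\begin{definition}\label{def:exc}
Let $n\ge3$ and $k=\lfloor(n-1)/2\rfloor$. A sequence of integers $e_1\le\dots\le e_n$ is \emph{exceptional} if it satisfies all of the following:
\begin{enumerate}[label=(E\arabic*)]
 \item $e_{2i+1}-e_{2i}\ge2$ for $1\le i\le k$;
 \item $e_{2k+1}-e_{2k}\ge3$;
 \item $e_n-e_1>k^2$.
\end{enumerate}
\end{definition}

For instance, a sequence is not exceptional if its consecutive terms differ by at most two, or if some value occurs three times.

\begin{theorem}\label{thm:main2}
Let $\A$ be an essential, tame, locally free arrangement of rank at least four whose reduced roots are integers. Then either $\A$ is free or its reduced roots are exceptional.
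\end{theorem}

Call a flat $X$ \emph{exceptional} if $\A_X^{\ess}$ is irreducible of rank at least four and its reduced roots form an exceptional sequence of integers. This depends only on the intersection lattice. The third theorem is the converse to the factorization theorem.

\begin{theorem}\label{thm:main3}
Let $\A$ be an arrangement without exceptional flats. Then $\A$ is free if and only if the following conditions hold:
\begin{enumerate}[label=(\roman*)]
 \item $\A$ is tame;
 \item $\A_X$ is free for every flat $X$ of rank three;
 \item $\pi_{\A_X}(t)$ is a product of linear polynomials over $\mathbb Z$ for every flat $X$.
\end{enumerate}
\end{theorem}

By \cite[Theorem~1.3]{CCZZ}, condition (i) can be replaced by the vanishing of the positive-degree homology of the Solomon--Terao complex, for a single nondegenerate form of degree at least two. For Terao's conjecture we obtain the following.

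\begin{corollary}\label{cor:terao}
Let $\A$ be free, and let $\B$ be a tame arrangement with $L(\B)\cong L(\A)$.
\begin{enumerate}[label=(\roman*)]
 \item If $\A$ has no exceptional flat and all localizations of $\B$ of rank three are free, then $\B$ is free.
 \item If all exponents of $\A$ are at most $N$ and all localizations of $\B$ of rank at most $2\sqrt N+3$ are free, then $\B$ is free.
\end{enumerate}
\end{corollary}

These results fall short of Terao's conjecture over $\mathbb C$. They give nothing new in rank three, they assume that $\B$ is tame, and they do not decide freeness at exceptional flats.

The closest earlier criteria are those of Yoshinaga \cite{Yoshinaga}, Schulze \cite{Schulze}, and Abe and Yoshinaga \cite{AY}. In particular, Schulze uses tameness to deduce freeness from an equality of characteristic polynomials. All of these criteria assume that a Ziegler multirestriction is free. That is a condition on the realization in rank $\ell-1$, and it does not appear in Theorem~\ref{thm:main3}. The numerical conditions here involve only the lattice, so Corollary~\ref{cor:terao} also applies when $\A$ and $\B$ lie in different components of a realization space.

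The proofs compare two expressions for the Chern character of the logarithmic bundle. One comes from the roots, by a theorem of Musta\c t\u a and Schenck \cite{MS}, and the other from a free resolution. Their difference is encoded by a step function with $n$ vanishing moments. An inequality of Bohnhorst and Spindler \cite{BS} shows that this function has at most $n$ sign changes. The classical sign-change argument for moments requires at least $n$, and equality gives Theorem~\ref{thm:main1}. For Theorem~\ref{thm:main2} we integrate against explicit polynomials. The idea behind (E3), that high-order vanishing with bounded coefficients needs a support of quadratic length, is familiar from work of Borwein, Erd\'elyi, and K\'os \cite{BEK}. Theorem~\ref{thm:main3} follows by passing to a minimal non-free localization.

\section{Preliminaries}\label{sec:pre}

\subsection{Localizations and free arrangements}

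Our reference for this subsection is \cite{OT}. Let $\A$ be an arrangement in $V=\mathbb C^\ell$, with defining polynomial $Q=\prod_{H\in\A}\alpha_H$ in $S=\mathbb C[x_1,\dots,x_\ell]$. Its intersection lattice is $L(\A)$, and the \emph{rank} of a flat is its codimension. With $\mu$ the M\"obius function, the Poincar\'e polynomial is
\[
 \pi_\A(t)=\sum_{X\in L(\A)}\mu(X)(-t)^{\operatorname{codim}X}.
\]
It is divisible by $1+t$ when $\A\ne\varnothing$.

The \emph{localization} at a flat $X$ is $\A_X=\{H\in\A\mid X\subseteq H\}$. It induces an essential arrangement $\A_X^{\ess}$ in $V/X$. An essential arrangement is \emph{irreducible} if it is not a product of two nonempty arrangements.

We grade derivations by $\deg x_i=1$ and $\deg\partial_{x_i}=0$. The module $D^p(\A)$ consists of the $\theta\in\bigwedge^p\operatorname{Der}S$ with
\[
 \theta(\alpha_H,f_2,\dots,f_p)\in\alpha_HS
 \qquad\text{for all }H\in\A\text{ and }f_2,\dots,f_p\in S.
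\]
These modules are reflexive, and $D^\ell(\A)\cong S(-|\A|)$. The arrangement is \emph{free} if $D^1(\A)$ is free, and then the degrees of a homogeneous basis are its \emph{exponents}. An essential arrangement is \emph{locally free} if $\A_X$ is free for every flat $X\ne\{0\}$.

We use the following standard facts from \cite[Chapter~4]{OT}.

\begin{proposition}\label{prop:standard}\leavevmode
\begin{enumerate}[label=(\roman*)]
 \item Every arrangement of rank at most two is free, and every localization of a free arrangement is free.
 \item A product is free if and only if both factors are free.
 \item If $\A$ is free, then all $D^p(\A)$ are free. If its exponents are $d_1,\dots,d_\ell$, then $\pi_\A(t)=\prod_i(1+d_it)$.
\end{enumerate}
\end{proposition}

Let $\mathfrak p$ be the ideal of a flat $X$, and let $S'\subseteq S$ be the coordinate ring of $V/X$. The forms $\alpha_H$ with $H\notin\A_X$ are units in $S_{\mathfrak p}$. Hence
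\begin{equation}\label{eq:local}
 D^1(\A)_{\mathfrak p}=D^1(\A_X)_{\mathfrak p},
 \qquad
 D^1(\A_X)\cong\bigl(D^1(\A_X^{\ess})\otimes_{S'}S\bigr)\oplus S^{\dim X}.
\end{equation}

\subsection{Tameness}

An arrangement is \emph{tame} if $\pd_SD^p(\A)\le\ell-p$ for $1\le p\le\ell$. Only the case $p=\ell-1$ will be used. Put
\[
 M(\A)=\operatorname{Hom}_S(D^1(\A),S).
\]
Following \cite{Schulze}, we call $\A$ \emph{weakly tame} if $\pd_SM(\A)\le1$.

\begin{lemma}\label{lem:weak}
A tame arrangement is weakly tame. If $\A$ is weakly tame, then so is $\A_X^{\ess}$ for every flat $X$.
\end{lemma}

\begin{proof}
The exterior product $D^{\ell-1}(\A)\times D^1(\A)\to D^\ell(\A)$ induces a map
\[
 D^{\ell-1}(\A)\longrightarrow M(\A)(-|\A|).
\]
A prime of height one contains at most one of the $\alpha_H$. At such a prime, $D^p(\A)$ localizes to the $p$-th exterior power of the localization of $D^1(\A)$, which is free. The map is therefore an isomorphism in codimension one. Both modules are reflexive, so it is an isomorphism. This gives the first assertion.

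By \eqref{eq:local}, the module $M(\A)_{\mathfrak p}$ is the direct sum of a free module and $M(\A_X^{\ess})\otimes_{S'}S_{\mathfrak p}$. The map $S'_{S'_+}\to S_{\mathfrak p}$ is flat and local, so it carries minimal free resolutions to minimal free resolutions. Thus $\pd_{S'}M(\A_X^{\ess})\le\pd_SM(\A)$.
\end{proof}

\subsection{The logarithmic bundle}

Let $\A$ be essential of rank $\ell=n+1\ge3$. With $\theta_E$ the Euler derivation, we have
\[
 D^1(\A)=S\theta_E\oplus D_0(\A),
 \qquad
 D_0(\A)=\{\theta\in D^1(\A)\mid\theta(Q)=0\}.
\]
Set $M_0(\A)=\operatorname{Hom}_S(D_0(\A),S)$, so that $M(\A)\cong S(1)\oplus M_0(\A)$. Since $D_0(\A)$ is reflexive, $M_0(\A)$ is free if and only if $\A$ is free. If $\A$ is locally free, then $M_0(\A)$ defines a vector bundle $\mathcal E_\A$ of rank $n$ on $\mathbb P^n$.

In our grading, the theorem of Musta\c t\u a and Schenck reads as follows.

\begin{theorem}[{\cite[Theorem~4.1]{MS}}]\label{thm:MS}
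If $\A$ is locally free, then
\[
 c_t(\mathcal E_\A)=\frac{\pi_\A(t)}{1+t}
 \qquad\text{in }\mathbb Z[t]/(t^{n+1}).
\]
\end{theorem}

\section{Interlacing of roots and degrees}\label{sec:interlacing}

This section proves Theorem~\ref{thm:main1}. The argument concerns vector bundles, and arrangements enter only at the end. We first bound the degrees in a resolution, then construct the step function, and finally count its sign changes.

Let $n\ge2$ and $\ell=n+1$. Fix a finitely generated graded $S$-module $M$ with the following properties:
\begin{enumerate}[label=(\alph*)]
 \item $\pd_SM=1$;
 \item $\mathcal E=\widetilde M$ is a vector bundle of rank $n$ on $\mathbb P^n$;
 \item $c_t(\mathcal E)=\prod_{i=1}^n(1+e_it)$ with real numbers $e_1\le\dots\le e_n$.
\end{enumerate}
Write the minimal free resolution as
\begin{equation}\label{eq:res}
 0\longrightarrow\bigoplus_{j=1}^mS(b_j)
 \xrightarrow{\ \varphi\ }
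 \bigoplus_{i=1}^nS(a_i)\oplus\bigoplus_{j=1}^mS(c_j)
 \longrightarrow M\longrightarrow0,
\end{equation}
where $m\ge1$ and the twists are ordered by
\[
 c_m\le\dots\le c_1\le a_1\le\dots\le a_n,
 \qquad b_m\le\dots\le b_1.
\]

The next lemma is due to Bohnhorst and Spindler \cite{BS}. We include its proof.

\begin{lemma}\label{lem:BS}
For every $j$, we have $b_j<c_j$.
\end{lemma}

\begin{proof}
Suppose that $b_j\ge c_j$. For $h\le j\le i$, the entry of $\varphi$ mapping $S(b_h)$ to $S(c_i)$ has degree $c_i-b_h\le0$. By minimality it is zero. The first $j$ columns of $\varphi$ are therefore supported in $n+j-1$ rows.

Their $j\times j$ minors generate a proper homogeneous ideal. By the Eagon--Northcott bound, its height is at most $(n+j-1)-j+1=n$. The minors thus have a common zero in $\mathbb P^n$, and $\varphi$ is not injective on the fiber at that point. This contradicts (b).
\end{proof}

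For $1\le i\le n$, define
\[
 J_i=[\min(a_i,e_i),\max(a_i,e_i)),
 \qquad \varepsilon_i=\operatorname{sign}(a_i-e_i).
\]
Also put $J_0=\bigcup_j[b_j,c_j)$ and $\varepsilon_0=1$. By Lemma~\ref{lem:BS}, the set $J_0$ has positive length. Consider the compactly supported step function
\begin{equation}\label{eq:F}
 F=\sum_{j=1}^m\mathbf 1_{[b_j,c_j)}+\sum_{i=1}^n\varepsilon_i\mathbf 1_{J_i}.
\end{equation}

\begin{lemma}\label{lem:moments}
For every real polynomial $g$ of degree at most $n-1$,
\[
 \int_{\mathbb R}g(x)F(x)\,dx=0.
\]
\end{lemma}

\begin{proof}
Computing the Chern character of $\mathcal E$ from \eqref{eq:res} and from (c) gives
\[
 \sum_ia_i^s+\sum_jc_j^s-\sum_jb_j^s=\sum_ie_i^s
 \qquad(0\le s\le n).
\]
Let $f$ be a primitive of $g$. It has degree at most $n$, so
\[
 \int gF\,dx
 =\sum_j\bigl(f(c_j)-f(b_j)\bigr)+\sum_i\bigl(f(a_i)-f(e_i)\bigr)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:order}
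If $0\le i<i'\le n$ and $\varepsilon_i\varepsilon_{i'}=-1$, then every point of $J_i$ is smaller than every point of $J_{i'}$.
\end{lemma}

\begin{proof}
If $i=0$, then $J_{i'}=[a_{i'},e_{i'})$, while $J_0$ lies to the left of $c_1\le a_{i'}$. Now let $i\ge1$. If $\varepsilon_i=1$, the two intervals are $[e_i,a_i)$ and $[a_{i'},e_{i'})$, and $a_i\le a_{i'}$. If $\varepsilon_i=-1$, they are $[a_i,e_i)$ and $[e_{i'},a_{i'})$, and $e_i\le e_{i'}$.
\end{proof}

\begin{proposition}\label{prop:interlace}
We have $\varepsilon_i=(-1)^i$ for $0\le i\le n$. Consequently the sets $J_0,\dots,J_n$ are nonempty, pairwise disjoint, and ordered from left to right. Moreover, $F\ge1$ on $J_0$, and $F=(-1)^i$ on $J_i$ for $i\ge1$.
\end{proposition}

\begin{proof}
Delete the zeros from $\varepsilon_0,\dots,\varepsilon_n$, and divide the remaining sequence into maximal runs of equal sign. Let $\rho$ be the number of runs. For each run, take the union of the corresponding sets $J_i$. By Lemma~\ref{lem:order}, these $\rho$ unions are disjoint and ordered from left to right. Each has positive length, and $F$ is nonzero on it, with the sign of the run.

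Choose a point separating each pair of consecutive unions, and let $g$ be the monic polynomial with these $\rho-1$ points as simple roots. Then $gF$ does not change sign, and it is nonzero on a set of positive length. Lemma~\ref{lem:moments} forces $\rho-1\ge n$.

There are only $n+1$ signs, so none of them is zero and they alternate. Since $\varepsilon_0=1$, this gives $\varepsilon_i=(-1)^i$. The other assertions follow from Lemma~\ref{lem:order} and \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By Lemma~\ref{lem:weak}, the arrangement is weakly tame. It is not free, so $M=M_0(\A)$ satisfies (a). Local freeness gives (b), and Theorem~\ref{thm:MS} together with \eqref{eq:roots} gives (c). The summand $S(a_i)$ in \eqref{eq:res} corresponds to a generator of degree $-a_i$. The theorem is now the equality $\varepsilon_i=(-1)^i$ of Proposition~\ref{prop:interlace}.
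\end{proof}

\section{Gaps between integral roots}\label{sec:gaps}

We now prove Theorem~\ref{thm:main2}. Keep the notation of Section~\ref{sec:interlacing}, and assume that $n\ge3$ and that all $e_i$ are integers. Then each of $J_1,\dots,J_n$ has positive integral length $|J_i|$. Put $k=\lfloor(n-1)/2\rfloor$. We verify the three conditions of Definition~\ref{def:exc} in turn.

\begin{lemma}\label{lem:E1}
For $1\le i\le k$, we have
\[
 e_{2i+1}-e_{2i}\ge|J_{2i}|+|J_{2i+1}|\ge2.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:interlace}, the intervals $J_{2i}=[e_{2i},a_{2i})$ and $J_{2i+1}=[a_{2i+1},e_{2i+1})$ are disjoint and lie in $[e_{2i},e_{2i+1})$.
\end{proof}

\begin{lemma}\label{lem:E2}
We have $|J_{n-1}|>|J_n|$, and hence $e_{2k+1}-e_{2k}\ge3$.
\end{lemma}

\begin{proof}
For $0\le i\le n-1$, choose a point $t_i$ separating $J_i$ from $J_{i+1}$, and set
\[
 g(x)=\prod_{i=0}^{n-3}(x-t_i).
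\]
For $i\le n-2$, the sign of $g$ on $J_i$ is $(-1)^{n-2-i}$ away from its roots, so $(-1)^ngF\ge0$ there. The integral of $(-1)^ngF$ over $J_0$ is strictly positive. On $J_{n-1}\cup J_n$, the polynomial $g$ is positive and increasing.

Since $\deg g=n-2$, Lemma~\ref{lem:moments} yields
\[
 |J_{n-1}|\,g(t_{n-1})\ge\int_{J_{n-1}}g\,dx
 >\int_{J_n}g\,dx\ge|J_n|\,g(t_{n-1}).
\]
Thus $|J_{n-1}|>|J_n|\ge1$. The index $n-1$ equals $2k$ when $n$ is odd and $2k+1$ when $n$ is even. In both cases Lemma~\ref{lem:E1} gives $e_{2k+1}-e_{2k}\ge3$.
\end{proof}

\begin{lemma}\label{lem:E3}
We have $e_n-e_1>k^2$.
\end{lemma}

\begin{proof}
Let $u=\min(a_n,e_n)$ be the left endpoint of $J_n$, and put $L=u-e_1$. Recall that $J_1=[a_1,e_1)$. The intervals $J_2,\dots,J_{n-1}$ lie in $[e_1,u)$, so $L>0$ and $|F|\le1$ on $[e_1,u)$. It suffices to show that $L>k^2$.

Define
\[
 w(x)=
 \begin{cases}
  x-a_1,&n\text{ odd},\\
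  (x-a_1)(x-e_1),&n\text{ even}.
 \end{cases}
\]
This polynomial is nonnegative and increasing on $[e_1,\infty)$, and $w(u)>0$. The signs in Proposition~\ref{prop:interlace} show that
\begin{equation}\label{eq:signs}
 (-1)^nwF>0\ \text{ on }J_0,
 \qquad
 (-1)^nwF\ge0\ \text{ on }J_1,
 \qquad
 (-1)^nF=1\ \text{ on }J_n.
\end{equation}

Let $P_j$ be the Legendre polynomials. They are orthogonal on $[-1,1]$, with $\int_{-1}^1P_j^2=2/(2j+1)$, and $P_j(y)\ge1$ for $y\ge1$. Set
\[
 h(x)=\sum_{j=0}^{k-1}(2j+1)\,P_j\!\left(\frac{2(x-e_1)}{L}-1\right).
\]
Since $\sum_{j=0}^{k-1}(2j+1)=k^2$, we have
\begin{equation}\label{eq:legendre}
 \int_{e_1}^uh^2\,dx=Lk^2,
 \qquad h(x)\ge k^2\quad(x\ge u).
\end{equation}

The polynomial $wh^2$ has degree $n-2$ for either parity of $n$. Apply Lemma~\ref{lem:moments} to it and multiply by $(-1)^n$. By \eqref{eq:signs}, the set $J_0$ contributes a positive amount and $J_1$ a nonnegative amount. Using \eqref{eq:legendre} and $|J_n|\ge1$, we find
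\[
 0>\int_{J_n}wh^2\,dx-\int_{e_1}^uwh^2\,dx
 \ge w(u)\bigl(k^4-Lk^2\bigr).
\]
Therefore $L>k^2$.
\end{proof}

Lemmas~\ref{lem:E1}--\ref{lem:E3} together give the following statement.

\begin{proposition}\label{prop:exceptional}
If $M$ satisfies \textup{(a)--(c)} with $n\ge3$ and all $e_i$ integers, then $(e_1,\dots,e_n)$ is exceptional.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
If $\A$ is not free, then $M_0(\A)$ satisfies (a)--(c), as in the proof of Theorem~\ref{thm:main1}. Proposition~\ref{prop:exceptional} applies.
\end{proof}

The proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2} used only weak tameness, so both theorems hold under that hypothesis.

\begin{remark}\label{rem:sharp}
The constant in (E2) cannot be raised in Proposition~\ref{prop:exceptional}. On $\mathbb P^3$, let $\mathcal E$ be the cokernel of
\[
 \mathcal O\xrightarrow{\ (x_1,\,x_2,\,x_3^6,\,x_4^6)\ }
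 \mathcal O(1)^2\oplus\mathcal O(6)^2.
\]
It is a non-split bundle of rank three, and
\[
 c_t(\mathcal E)=1+14t+61t^2+84t^3=(1+3t)(1+4t)(1+7t).
\]
Here $(a_1,a_2,a_3)=(1,6,6)$ and $e_3-e_2=3$. We make no claim that a twist of $\mathcal E$ comes from an arrangement.
\end{remark}

\begin{remark}\label{rem:dual}
Proposition~\ref{prop:exceptional} can also be applied to $D_0(\A)$, whose sheaf is $\mathcal E_\A^\vee$. Suppose that $\A$ is locally free of rank at least four, has integral reduced roots, and satisfies $\pd_SD^1(\A)=1$. Then $(-e_n,\dots,-e_1)$ is exceptional.
\end{remark}

\section{Freeness of tame arrangements}

It remains to remove the assumption of local freeness. The following proposition locates the obstruction to freeness, and both Theorem~\ref{thm:main3} and Corollary~\ref{cor:terao} follow from it.

\begin{proposition}\label{prop:minimal}
Let $\B$ be a weakly tame arrangement such that $\pi_{\B_X}(t)$ is a product of linear polynomials over $\mathbb Z$ for every flat $X$. If $\B$ is not free, then there is a flat $X$ such that $\B_X$ is not free and $X$ either has rank three or is exceptional.
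\end{proposition}

\begin{proof}
The localization of $\B$ at its center is $\B$ itself. We may therefore choose a flat $X$ of least rank for which $\B_X$ is not free. Put $\mathcal C=\B_X^{\ess}$. By Proposition~\ref{prop:standard}(i), its rank is at least three. Assume that the rank is at least four.

The choice of $X$ makes $\mathcal C$ locally free. If $\mathcal C$ were a product of two nonempty arrangements, each factor would be the essentialization of a proper localization and hence free. Then $\mathcal C$ would be free by Proposition~\ref{prop:standard}(ii). So $\mathcal C$ is irreducible.

By Lemma~\ref{lem:weak}, it is weakly tame. Its Poincar\'e polynomial has constant term $1$ and splits over $\mathbb Z$, so its reduced roots are integers. Thus $M_0(\mathcal C)$ satisfies (a)--(c), and Proposition~\ref{prop:exceptional} shows that $X$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
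A free arrangement satisfies (i)--(iii) by Proposition~\ref{prop:standard}. Conversely, suppose that (i)--(iii) hold and that $\A$ is not free. By Lemma~\ref{lem:weak} and Proposition~\ref{prop:minimal}, there is a non-free localization at a flat that has rank three or is exceptional. The first case contradicts (ii), and the second contradicts the hypothesis of the theorem.
\end{proof}

For the second part of Corollary~\ref{cor:terao}, we need a bound on local exponents.

\begin{lemma}\label{lem:localexp}
If $\A$ is free and its exponents are at most $N$, then the exponents of every $\A_X^{\ess}$ are at most $N$.
\end{lemma}

\begin{proof}
Choose a homogeneous basis of $D^1(\A_X)$. Suppose that it contains an element $\theta$ of degree greater than $N$. Every member of a homogeneous basis of $D^1(\A)\subseteq D^1(\A_X)$ has degree at most $N$, so its coefficient of $\theta$ is zero. Then $\theta\notin D^1(\A)_{\mathfrak p}$, contrary to \eqref{eq:local}.
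\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:terao}]
Identify $L(\B)$ with $L(\A)$. By Proposition~\ref{prop:standard}, every $\pi_{\B_X}(t)=\pi_{\A_X}(t)$ splits over $\mathbb Z$, and the two arrangements have the same exceptional flats. Part (i) follows from Theorem~\ref{thm:main3}.

For (ii), suppose that $\B$ is not free, and take $X$ as in Proposition~\ref{prop:minimal}. If $X$ has rank three, the hypothesis is already violated. Otherwise $X$ is exceptional. Write $n+1$ for its rank and put $k=\lfloor(n-1)/2\rfloor$. Its reduced roots are exponents of $\A_X^{\ess}$, so they lie in $[1,N]$ by Lemma~\ref{lem:localexp}. Condition (E3) gives $k^2<N$. Hence
\[
 n+1\le2k+3<2\sqrt N+3,
\]
which again violates the hypothesis.
\end{proof}

\begin{remark}
Terao's conjecture holds in rank three for at most $14$ hyperplanes \cite{BK}. The hypothesis on rank-three localizations in Corollary~\ref{cor:terao}(i) is therefore automatic when every flat of rank three lies on at most $14$ hyperplanes. Over $\mathbb C$, the preprint \cite{twenty} raises this bound to $20$.
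\end{remark}

\begin{remark}
Condition (ii) of Theorem~\ref{thm:main3} cannot be omitted. Every arrangement of rank three is tame and has no exceptional flat. The one defined by
\[
 x(x^2-y^2)(x^2-2y^2)(y-z)z
\]
has Poincar\'e polynomial $(1+t)(1+3t)^2$ and is not free \cite[Section~3]{AMMN}.
\end{remark}

\begin{remark}
Let $(\A,\B)$ be a complex counterexample to Terao's conjecture of least possible rank, with $\A$ free and both arrangements essential. Then $\B$ is locally free. Suppose that the rank is at least four and that consecutive reduced roots differ by at most two. Theorem~\ref{thm:main2}, in its weakly tame form, and Remark~\ref{rem:dual} give
\[
 \pd_SM(\B)\ge2
 \qquad\text{and}\qquad
 \pd_SD^1(\B)\ge2.
\]
By \cite[Theorem~1.3]{CCZZ}, the Solomon--Terao complex of $\B$ then has nonzero homology in some positive degree, for every nondegenerate form of degree at least two. Whether such a counterexample exists remains open.
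\end{remark}

\end{document}
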